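\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\ZZ{\mathbb Z}
\def\B{{\mathcal B}}
\def\K{{\mathcal K}}
\def\Q{{\mathcal Q}}
\def\U{{\mathcal U}}
\def\e{\varepsilon}
\def\s{\sigma}
\def\w{\omega}
\def\z{\zeta}
\def\SL{SL(2,\mathbb C)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Components and measure of the Bowditch set}
\author{Claude}
\date{Autonomous unpublished manuscript}

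\begin{abstract}
The Bowditch set consists of the $\SL$ characters of the free group $F_2=\langle X,Y\rangle$ for which every primitive element is loxodromic and only finitely many primitive classes have trace of modulus at most $2$. It contains Schottky space and coincides with the set of primitive stable characters. We prove that it is disconnected. It has infinitely many components even modulo $\Out(F_2)$, among them arbitrarily small ones in which every representation has dense image. We also determine when it has full measure among the characters with a given value of $\Tr[X,Y]$: this happens if and only if that value is real and greater than $2$.

{\bf MSC classification: 30F40; 57M50; 37F80}
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The traces $x=\Tr X$, $y=\Tr Y$, $z=\Tr XY$ identify the $\SL$ character variety of the free group $F_2=\langle X,Y\rangle$ with $\CC^3$. The group $\Out(F_2)$ acts on it by polynomial maps, and preserves each of the surfaces
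$$S_\mu=\{(x,y,z)\in\CC^3 : x^2+y^2+z^2-xyz=\mu\},\qquad \mu=\Tr[X,Y]+2 .$$
The \emph{Bowditch set} $\B$ is the set of characters with $\mu\ne4$ such that no primitive element has trace in $[-2,2]$, and only finitely many conjugacy classes of primitive elements have trace of modulus at most $2$. It was introduced by Bowditch~\cite{bow} for $\mu=0$ and by Tan, Wong and Zhang~\cite{twz} in general. It is an open set containing Schottky space on which $\Out(F_2)$ acts properly discontinuously. By theorems of Lee and Xu~\cite{lx} and of Series~\cite{ser}, it is also the set of characters which are \emph{primitive stable} in the sense of Minsky~\cite{min}.

Bowditch conjectured that $\B\cap S_0$ consists of the quasifuchsian characters. As he observed, this amounts to saying that it has no components besides the quasifuchsian ones. Series, Tan and Yamashita~\cite{sty} compared $\B$ with Schottky space on the line $x=y=z$ and found $\B$ to be much the larger of the two, so the conjecture does not extend literally to $\CC^3$. Its formulation in terms of components still makes sense, however. Schottky space is connected, and one can ask whether every point of $\B$ is reached from it by a deformation within $\B$. Our first result is that this is not so.

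\begin{theorem}\label{thm:A}
For each $\alpha\in(0,1]$ there is $R$ with the following property. If $|\z|\ge R$ and $|\im \z|\ge\alpha|\z|$, then the ball in $\CC^3$ with centre $(0,0,\z)$ and radius $1/|\z|$ contains an entire connected component of $\B$. This component meets $S_{\z^2}$, and every representation in it has dense image in $\SL$.

In particular, the set of primitive stable characters of $F_2$ is disconnected, and its components fall into infinitely many $\Out(F_2)$-orbits.
\end{theorem}

Disconnected one-dimensional slices were known before: Komori and Yamashita~\cite{ky} found them in quasifuchsian space. Those pieces, however, are joined up in the ambient space. To our knowledge it was not known whether $\B$ itself is connected.

The authors of~\cite{sty} point out that their pictures raise questions about the dynamics of the mapping class group. The first such question is how much of $S_\mu$ lies outside $\B$. For $\mu$ near $0$ the complement has interior~\cite{bow,nt}, and Minsky~\cite{min} reports experiments indicating that $\B$ is not dense in the level sets. On the other hand, Rebelo and Roeder~\cite{rr1} showed that $\B$ meets $S_\mu$ for every $\mu\ne4$. Our second result decides, for every $\mu$, whether the complement is negligible.

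\begin{theorem}\label{thm:B}
Let $\mu\in\CC$. Then $S_\mu\setminus\B$ has Lebesgue measure zero in the complex surface $S_\mu$ if and only if $\mu\in(4,\infty)$.
\end{theorem}

Thus for real $\mu>4$ the action on $S_\mu$ is properly discontinuous on an open dense set of full measure. This is so even for $4<\mu\le20$, where Goldman~\cite{gol} proved that the action on the real points is ergodic. The closest earlier results concern a single mapping class or a real slice. Cantat~\cite{can} proved that for $\mu\ge4$ the bounded orbits of a pseudo-Anosov map are real, and Goldman, McShane, Stantchev and Tan~\cite{gmst} found a similar change of behaviour at $\mu=4$ among characters with two purely imaginary coordinates.

Although the complement of $\B$ usually has positive measure, that measure can be very small. In the following statement $\vol$ is the invariant measure on $S_\mu$, see Section~\ref{sec:measure}.

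\begin{theorem}\label{thm:C}
There is $c>0$ such that, whenever $|\mu|$ is sufficiently large,
$$\vol\{(x,y,z)\in S_\mu\setminus\B : |x|,|y|\le2\}\le e^{-c|\mu|}.$$
\end{theorem}

The idea behind Theorem~\ref{thm:A} is the following. The traces of the elements $X^nY$ are obtained by evaluating a multiple of $\sinh$ on a translate of a lattice in $\CC$. When $X$ is nearly elliptic of high order, this lattice is very fine. Each primitive element contributes an arc which the lattice must avoid if we are to stay in $\B$. Some of these arcs cross, and lattice points on opposite sides of a crossing cannot move away from it. Three crossings are enough to hold all three parameters in place. One must then show that so fine a lattice can occur in $\B$ at all. This follows from the estimate behind Theorem~\ref{thm:C}, because the mesh we need is only polynomially small in $|\mu|$.

The paper is arranged as follows. Section~\ref{sec:markoff} collects what we need about Markoff maps. Section~\ref{sec:large} deals with large $\mu$ and proves Theorem~\ref{thm:C}. In Section~\ref{sec:disconnected} we prove Theorem~\ref{thm:A}. The two halves of Theorem~\ref{thm:B} are proved in Sections~\ref{sec:positive} and~\ref{sec:real}, each of which depends only on Section~\ref{sec:markoff}.

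\section{Markoff maps and twist coordinates}\label{sec:markoff}

\subsection{The tree}
Let $\TT$ be the trivalent tree dual to the Farey tessellation. Its complementary \emph{regions} are indexed by $\QQ\cup\infty$, and correspond to primitive elements of $F_2$ up to conjugacy and inversion. Put $i(p/q,r/s)=|ps-qr|$. Regions $U,V$ border a common edge exactly when $i(U,V)=1$, and are then called \emph{neighbours}.

Taking traces, a point of $S_\mu$ gives a function $\phi$ on the regions, called a \emph{Markoff map}. The values round any vertex satisfy the equation of $S_\mu$. If an edge borders regions with values $x,y$, then the values at its two ends are $z$ and $xy-z$. We identify $\phi$ with the triple $(\phi(\infty),\phi(0),\phi(1))$ at the \emph{base vertex}. The group $\Out(F_2)$ acts through $PGL(2,\ZZ)$ by relabelling the regions, and $PSL(2,\ZZ)$ is simply transitive on ordered pairs of neighbours.

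Call a region $U$ \emph{small} if $|\phi(U)|\le2$. A \emph{chain} is a finite or infinite sequence of distinct small regions, each a neighbour of the next. We use the following results of Bowditch and of Tan, Wong and Zhang.

\begin{theorem}[\cite{bow,twz}]\label{thm:known}
For any Markoff map, any two small regions are joined by a chain. The set $\B$ is open, and $PGL(2,\ZZ)$ acts properly discontinuously on it.
\end{theorem}

The two regions bordering an edge divide the circle $\RR\cup\infty$ into two closed arcs. A chain cannot pass from one arc to the other without using an endpoint. Hence:

\begin{corollary}\label{cor:separate}
If both arcs determined by an edge contain a small region, then the edge borders a small region.
\end{corollary}

\subsection{The neighbours of a region}
Let $X$ be a region with value $x=2\cosh\kappa$. Let $Y_n$, $n\in\ZZ$, be its neighbours in order, in either direction, and let $y_n$ be their values. Then $y_{n+1}+y_{n-1}=xy_n$. If $x\neq\pm2$, solving this recurrence and using the vertex equation gives
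\begin{equation}\label{eqn:AB}
y_n=Ae^{n\kappa}+Be^{-n\kappa},\qquad AB=\frac{x^2-\mu}{x^2-4}.
\end{equation}
If in addition $x^2\ne\mu$, this can be written
\begin{equation}\label{eqn:twist}
y_n=\frac{\sinh(\w+n\kappa)}{\s},\qquad \s=\frac{\sinh\kappa}{\sqrt{\mu-x^2}} .
\end{equation}
Once $\kappa$ and the square root have been chosen, $\w\in\CC/2\pi i\ZZ$ is a coordinate on the conic $\{\phi\in S_\mu:\phi(X)=x\}$. The Dehn twist about $X$ acts on it by $\w\mapsto\w+\kappa$. Note that if $x\notin[-2,2]$ and $x^2\neq\mu$, then $|y_n|\to\infty$ in both directions.

\subsection{The invariant measure}\label{sec:measure}
The form $dx\wedge dy/(2z-xy)$ extends to a nowhere vanishing holomorphic form on the smooth part of $S_\mu$, which $PGL(2,\ZZ)$ preserves up to sign. Its squared modulus is an invariant measure $\vol$ in the Lebesgue class. With $(x,y,z)=(x,y_0,y_1)$, equation~\eqref{eqn:twist} gives $2z-xy=2\cosh\w\sinh\kappa/\s$, and so
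\begin{equation}\label{eqn:form}
\frac{dx\wedge dy}{2z-xy}=d\kappa\wedge d\w .
\end{equation}
Thus $\vol$ is Lebesgue measure in the coordinates $(\kappa,\w)$.

\section{The Bowditch set for large $\mu$}\label{sec:large}

In this section $\e=|\mu|^{-1/2}$ is sufficiently small and all constants are absolute. We code chains by fractions, and show that the code nearly determines the values. The argument is in the spirit of Casdagli's symbolic dynamics for the Fibonacci trace map at large coupling~\cite{cas}, but here all mapping classes are treated at once.

Fix a branch of $\s=\s(\kappa)$ in~\eqref{eqn:twist} on the strip $|\re\kappa|\le2$, and put
\begin{equation}\label{eqn:a}
a(\kappa,y)=\arcsinh(y\,\s(\kappa)),
\end{equation}
using the branch of $\arcsinh$ which vanishes at $0$. This function is holomorphic and $O(\e)$ for $|\re\kappa|\le2$, $|y|\le3$. Its first derivatives are therefore $O(\e)$ for $|\re\kappa|\le1$, $|y|\le2$.

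\begin{lemma}\label{lem:label}
There is a constant $C$ as follows. To each chain $X_-,X,X_+$ of a map in $S_\mu$, with values $x_-,x,x_+$, one can attach a \emph{label} $(n,j,\pm,\pm)$, where $n\ge1$ and $0\le j\le n$, in such a way that:
\begin{enumerate}
\item $|x-2\cos(\pi j/n)|\le C\e/n$;
\item if a chain of any map in $S_\mu$ has the same label and has values $x_-',x',x_+'$, then
$$|x-x'|\le \frac{C\e}{n}\bigl(|x_--x_-'|+|x_+-x_+'|\bigr).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Number the neighbours of $X$ so that $X_-=Y_0$ and $X_+=Y_n$ with $n\ge1$. If $x=\pm2$, then $(\pm1)^ny_n=y_0+nd$ with $d^2=\mu-4$, and $X$ cannot have two small neighbours. So~\eqref{eqn:twist} applies. Choose $\kappa$ with $0\le\im\kappa\le\pi$. Since $|x|\le2$, we have $|\re\kappa|\le1$. Modulo $\pi i$ we have $\w\equiv\pm a(\kappa,x_-)$ and $\w+n\kappa\equiv\pm a(\kappa,x_+)$. Hence
\begin{equation}\label{eqn:label}
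n\kappa=\pi ij\pm a(\kappa,x_+)\pm a(\kappa,x_-)
\end{equation}
for an integer $j$, and $0\le j\le n$ because $a=O(\e)$. This defines the label and proves (1). Subtracting the equations~\eqref{eqn:label} for two chains with the same label gives
$$n|\kappa-\kappa'|\le O(\e)\bigl(|\kappa-\kappa'|+|x_--x_-'|+|x_+-x_+'|\bigr),$$
which proves (2).
\end{proof}

Call a chain $X_0,X_1,\dots$ with at least two terms \emph{bad} if it is infinite, or if its last value is in $[-2,2]$. Suppose that $\phi\in S_\mu\setminus\B$, and that $X_0$ is a small region with $\phi(X_0)\notin[-2,2]$. Then a bad chain starts at $X_0$. If some value of $\phi$ is in $[-2,2]$, this is immediate from Theorem~\ref{thm:known}. Otherwise the small regions form an infinite connected graph, which is locally finite by~\eqref{eqn:twist}, and K\"onig's lemma applies.

For $|x_0|\le2$, let $F(x_0)$ be the set of $x_1$ such that some map in $S_\mu$ has a bad chain whose first two values are $x_0,x_1$.

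\begin{proposition}\label{prop:area}
There is $c>0$ such that $\area F(x_0)\le e^{-c|\mu|}$ for all $x_0$.
\end{proposition}

\begin{proof}
Fix a word $w$ of $k\ge0$ labels, with first entries $n_1,\dots,n_k$. Consider two chains of $k+2$ regions which both start with the value $x_0$ and whose interior terms carry the labels $w$. Let $\delta_i$ be the distance between their values in position $i$. Since $\delta_0=0$, Lemma~\ref{lem:label}(2) and induction give $\delta_i\le(2C\e/n_i)\delta_{i+1}$ for $1\le i\le k$. So for such chains $x_1=f_w(x_{k+1})$, where $f_w$ is defined on a subset of the disk $D=\{|x|\le2\}$ and has Lipschitz constant $L_w=\prod_i 2C\e/n_i$.

Now allow only labels with $n\le N$, where $N=\lfloor e^{c|\mu|}\rfloor$. The sum of $L_w^2$ over words of length $k$ is $\theta^k$, where
$$\theta=\sum_{n\le N}4(n+1)\Bigl(\frac{2C\e}{n}\Bigr)^2\le32C^2\e^2(1+\log N).$$
Choose $c$ so that $\theta\le1/2$ for all small $\e$.

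Let $T$ be the closed $C\e/N$-neighbourhood of $[-2,2]$, and consider a bad chain starting with $x_0$. By Lemma~\ref{lem:label}(1), an interior term whose value is outside $T$ has a label with $n\le N$. If some $x_{k+1}$ lies in $T$, take the least such $k\ge0$. Then $x_1\in f_w(T)$ for an allowed word of length $k$. These values of $x_1$ have total area at most $\sum_k\theta^k\area T=O(\e/N)$. If there is no such $k$, the chain is infinite, and for every $k$ we have $x_1\in f_w(D)$ for an allowed word of length $k$. These values have area at most $4\pi\theta^k$ for every $k$, hence zero.
\end{proof}

\begin{corollary}\label{cor:exists}
Suppose that $x=2\cosh\kappa$ satisfies $|x|\le2$ and $\re\kappa\ge e^{-c|\mu|}$. Then $\B\cap S_\mu$ contains a point with first coordinate $x$.
\end{corollary}

\begin{proof}
If the point with coordinate $\w$ is not in $\B$, then $y_n\in F(x)$ for some $n$. Modulo the lattice $\kappa\ZZ+2\pi i\ZZ$, the number $\w$ is then $a(\kappa,y)$ or $\pi i-a(\kappa,y)$ with $y\in F(x)$. Such points fill area $O(\e^2e^{-c|\mu|})$ in the quotient torus, whose total area is $2\pi\re\kappa$.
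\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $\phi\notin\B$ has small neighbours $X,Y$ with values $x,y$. We may ignore the null set where $x\in[-2,2]$. Take a bad chain starting at $X$. If it contains $Y$, delete the terms between $X$ and $Y$; if not, put $Y$ in front. Thus $y\in F(x)$ or $x\in F(y)$. Over the bidisk $|x|,|y|\le2$ the surface $S_\mu$ has two sheets, on which $\vol$ has density $|2z-xy|^{-2}=O(\e^2)$. Now apply Proposition~\ref{prop:area} and Fubini's theorem.
\end{proof}

\section{Disconnectedness}\label{sec:disconnected}

We now prove Theorem~\ref{thm:A}. Put $\e=1/|\z|$. Throughout this section the implied constants depend only on $\alpha$, and $\e$ is small in terms of $\alpha$. There are four steps.
\begin{enumerate}
\item Find $\phi_0\in\B$ for which the lattice $\kappa\ZZ+2\pi i\ZZ$ is very fine.
\item Choose twelve regions which stay small in a box round $\phi_0$.
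\item Show that, while the imaginary parts of their values keep their signs, we cannot reach the boundary of the box.
\item Deduce that the component of $\phi_0$ lies in the box, and that its representations are dense.
\end{enumerate}

\subsection{Step 1: A fine lattice}
Choose an odd integer $q$ with $\e^{-7}\le q\le2\e^{-7}$, and put
$$\kappa_0=\frac1{q^2}+\frac{\pi ip}{q},\qquad p=\frac{q-1}2,\qquad \Lambda=\kappa_0\ZZ+2\pi i\ZZ .$$
The lattice $\Lambda$ contains $2q\kappa_0-2\pi ip=2/q$. Since $p$ is prime to $q$, the imaginary parts of its points include all multiples of $2\pi/q$. Hence every disk of radius $4/q$ meets every translate of $\Lambda$.

We have $\cosh\kappa_0=O(1/q)$ and $\sinh\kappa_0=i+O(1/q^2)$. Take $\mu=\z^2$, and choose the square root in~\eqref{eqn:twist} close to $\z$. The resulting value of $\s$ is
\begin{equation}\label{eqn:sigma0}
\s_0=\frac i\z\bigl(1+O(q^{-2})\bigr),\qquad\mbox{so that}\qquad |\re\s_0|\ge\frac{\alpha\e}2 .
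\end{equation}
Since $q^{-2}\ge e^{-c/\e^2}$, Corollary~\ref{cor:exists} gives a point $\phi_0\in\B\cap S_{\z^2}$ with coordinates $(\kappa_0,\w_0)$. After applying a power of the Dehn twist, we may assume that $|\w_0|\le4/q$.

We let $\mu$ vary by treating $\s$ as a third coordinate. The map
$$\Psi(\kappa,\w,\s)=\Bigl(2\cosh\kappa,\ \frac{\sinh\w}{\s},\ \frac{\sinh(\w+\kappa)}{\s}\Bigr)\in\CC^3$$
has Jacobian $-2\sinh^2\kappa/\s^3$. It is therefore an open map on a neighbourhood of the box
$$\Q=\{|\kappa-\kappa_0|\le\e^2/q^2,\quad |\w-\w_0|\le\e^3,\quad |\s-\s_0|\le\e^3\}.$$
It sends the centre of $\Q$ to $\phi_0$. The neighbours of $X=\infty$ have values $y_n=\sinh(\w+n\kappa)/\s$ throughout $\Q$.

\subsection{Step 2: Twelve regions}
Let $u=\z/|\z|$, and let $v_0$ be the unit vector in the direction $i(1+\bar u)$. Then
\begin{equation}\label{eqn:v0}
\im v_0=\im(uv_0)=|1+u|/2\ge\alpha/2 .
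\end{equation}
For each $t\in\{0,1,\sqrt2\}$ and each sign, choose integers $n_t^\pm,j_t^\pm$ such that the function
$$\w_t^\pm=\w+n_t^\pm\kappa-2\pi ij_t^\pm$$
is within $4/q$ of $\arcsinh(\s_0(t\pm\e^5v_0))$ at the centre of $\Q$. Taking real parts at the centre gives
\begin{equation}\label{eqn:n}
n_t^\pm=q^2\bigl(\re\arcsinh(t\s_0)+O(\e^6)\bigr).
\end{equation}
Thus $n_t^\pm=O(\e q^2)$ and $n_t^+-n_t^-=O(\e^6q^2)$. It follows that on $\Q$ each $\w_t^\pm$ is $O(\e)$ and varies by $O(\e^3)$, while $\w_t^+-\w_t^-=O(\e^6)$.

Let $Y_t^\pm$ be the neighbour of $X$ with index $n_t^\pm$. Its value is $y_t^\pm=\sinh(\w_t^\pm)/\s$, and the above estimates give
\begin{align}
&y_t^\pm=t\pm\e^5v_0+O(\e^6)&&\mbox{at the centre of }\Q,\label{eqn:centre}\\
&y_t^\pm=t+O(\e^2),\qquad y_t^+-y_t^-=O(\e^5)&&\mbox{throughout }\Q.\label{eqn:box}
\end{align}

These are six of our regions. To find the others, write $t=2\cos(\pi/k)$, where $k=2,3,4$ respectively, and abbreviate $n=n_t^\pm$. Number the neighbours of $Y_n$ so that $X$ has index $0$ and $Y_{n+1}$ has index $1$. The neighbour with index $k$ has value
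$$w_t^\pm=P_k(y_n)\,y_{n+1}-P_{k-1}(y_n)\,x,$$
where $P_1=1$, $P_2=y$, $P_3=y^2-1$ and $P_4=y^3-2y$. Note that $P_k(t)=0$ and $P_k'(t)>0$. On $\Q$ we have $x=O(\e^7)$ and
$$y_{n+1}=y_n\cosh\kappa+\frac{\cosh\w_t^\pm\,\sinh\kappa}{\s}=\z\bigl(1+O(\e^2)\bigr).$$
Using~\eqref{eqn:box}, we obtain
\begin{equation}\label{eqn:w}
w_t^\pm=P_k'(t)\,\z\,(y_t^\pm-t)\bigl(1+O(\e^2)\bigr)+O(\e^7).
\end{equation}
In particular $w_t^\pm=O(\e)$. So all twelve values $y_t^\pm,w_t^\pm$ have modulus less than $2$ on $\Q$. By~\eqref{eqn:v0}, \eqref{eqn:centre} and~\eqref{eqn:w}, the inequalities
\begin{equation}\label{eqn:signs}
\im y_t^+\ge0\ge\im y_t^-,\qquad \im w_t^+\ge0\ge\im w_t^-\qquad(t=0,1,\sqrt2)
\end{equation}
all hold strictly at the centre.

\subsection{Step 3: The parameters cannot move}

\begin{proposition}\label{prop:trap}
At any point of $\Q$ where~\eqref{eqn:signs} holds,
$$\kappa-\kappa_0=O(\e^3/q^2),\qquad \w-\w_0=O(\e^6),\qquad \s-\s_0=O(\e^4).$$
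In particular, such a point is in the interior of $\Q$.
\end{proposition}

\begin{proof}
Fix $t$ and put $v=y_t^+-t$. The inequalities for $y_t^\pm$, together with~\eqref{eqn:box}, give $\im v=O(\e^5)$. By~\eqref{eqn:box} and~\eqref{eqn:w}, both numbers $\e w_t^\pm/P_k'(t)$ equal $uv+O(\e^5+\e^2|v|)$. The inequalities for $w_t^\pm$ therefore give $\im(uv)=O(\e^5+\e^2|v|)$. Since $|\im u|\ge\alpha$, we have $|v|=O(|\im v|+|\im(uv)|)$. Hence $v=O(\e^5)$, and so
$$\w_t^+=\arcsinh(t\s)+O(\e^6).$$

The same holds at the centre of $\Q$. Subtract the two equations, writing $\Delta$ for the difference from the centre. Since $\s^2=\s_0^2+O(\e^4)$ on $\Q$, we get
\begin{equation}\label{eqn:delta}
\Delta\w+n_t^+\Delta\kappa=t\,\Delta\s\Bigl(1-\frac{t^2\s_0^2}2+O(\e^4)\Bigr)+O(\e^6).
\end{equation}
For $t=0$ we have $n_0^+\Delta\kappa=O(\e^8)$ by~\eqref{eqn:n}. Thus $\Delta\w=O(\e^6)$.

Now write $\s_0=s+is'$, and put $\lambda=\re(\s_0^3)/s=s^2-3s'^2$. For $t=1,\sqrt2$, equations~\eqref{eqn:sigma0} and~\eqref{eqn:n} give
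$$n_t^+=t\,q^2s\Bigl(1-\frac{t^2\lambda}6+O(\e^4)\Bigr).$$
Substituting in~\eqref{eqn:delta}, we find
$$q^2s\,\Delta\kappa=\Delta\s\Bigl(1+\frac{t^2(\lambda-3\s_0^2)}6+O(\e^4)\Bigr)+O(\e^6).$$
The left hand side does not depend on $t$. Comparing $t^2=1$ with $t^2=2$ gives
$$\Delta\s\bigl(\lambda-3\s_0^2+O(\e^4)\bigr)=O(\e^6).$$
But $\re(\lambda-3\s_0^2)=-2s^2$, and $|s|\ge\alpha\e/2$. Hence $\Delta\s=O(\e^4)$, and then $\Delta\kappa=O(\e^3/q^2)$.
\end{proof}

\subsection{Step 4: Proof of Theorem~\ref{thm:A}}
Let $\U$ be the set of points of $\Q$ at which all the inequalities~\eqref{eqn:signs} are strict. By Proposition~\ref{prop:trap}, $\U$ is open in $\CC^3$. So $\Psi(\U)$ is an open set containing $\phi_0$, and its boundary lies in $\Psi(\overline\U\setminus\U)$. At a point of $\overline\U\setminus\U$, one of our twelve values is real and hence lies in $(-2,2)$. The boundary of $\Psi(\U)$ is therefore disjoint from $\B$, and the component $\B_0$ of $\B$ through $\phi_0$ is contained in $\Psi(\U)$.

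On $\U$, Proposition~\ref{prop:trap} gives $x=O(\e^7)$, $y_0=O(\e^5)$ and $y_1=\z+O(\e^2)$. Thus $\B_0$ lies in the stated ball.

Let $\rho$ be a representation in $\B_0$, and put $A=\rho(X)^q$, $B=\rho(Y)$. These are loxodromic, and they have no common fixed point since $\mu\ne4$. So they generate a non-elementary group. As $\sinh q\kappa=O(1/q)$,
$$|\Tr^2A-4|+|\Tr[A,B]-2|=|\sinh q\kappa|^2\Bigl(4+\frac{|\mu-4|}{|\sinh\kappa|^2}\Bigr)=O(\e^{12}).$$
By J{\o}rgensen's inequality~\cite{jor}, the left hand side is at least $1$ for a discrete non-elementary group. Hence the image of $\rho$ is not discrete. A non-elementary subgroup of $\SL$ which is not discrete either is dense or preserves a circle, and in the latter case all its squared traces are real. Here $x^2\notin\RR$, since $\re\kappa>0$ and $0<\im\kappa<\pi/2$. So the image is dense.

Finally, $\mu$ is invariant under $\Out(F_2)$, is bounded on $\B_0$, and takes the value $\z^2$ there. Letting $\z\to\infty$ gives infinitely many inequivalent components. \qed

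\begin{remark}
Rebelo and Roeder~\cite{rr1,rr2} study the Fatou set of the action on $S_\mu$, which contains $\B\cap S_\mu$. A point with a value in $(-2,2)$ is not in the Fatou set, because by~\eqref{eqn:AB} its orbit under the corresponding Dehn twist is bounded while nearby orbits tend to infinity. So the proof also shows that the action on $S_{\z^2}$ has bounded Fatou components.
\end{remark}

\section{Level sets on which the complement has positive measure}\label{sec:positive}

In this section we prove the `only if' part of Theorem~\ref{thm:B}. Since $\B$ does not meet $S_4$, we may assume that $\mu\notin[4,\infty)$. The method is to compare the average numbers of edges and vertices of a graph attached to each orbit, an idea familiar from the theory of cost of equivalence relations~\cite{gab}.

Choose a compact interval $\Theta\subset(0,\pi/2)$ of positive length such that
\begin{equation}\label{eqn:Theta}
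\mu-4\cos^2\theta\notin[0,\infty)\qquad\mbox{for all }\theta\in\Theta .
\end{equation}
This is the only place where the assumption on $\mu$ is used. Choose $\eta_1\in(0,1)$ so small that, on the closed $\eta_1$-neighbourhood of $i\Theta$, we have $0<\im\kappa<\pi/2$ and there is a holomorphic branch of $\s(\kappa)$. Define $a(\kappa,y)$ by~\eqref{eqn:a}. Then choose $\eta\in(0,1)$ so small that, for $\kappa$ in this neighbourhood and $|y|\le2\eta$,
$$|2\cosh\kappa|>2\eta,\qquad |a|\le\eta_1/2,\qquad |\partial a/\partial\kappa|\le1/4,$$
and $|\partial a/\partial y|$ is bounded away from zero. For $\delta<\eta$ put
$$R_\delta=\{y:|\re y|<\eta,\ |\im y|<\delta\}.$$

Call a region \emph{marked} if its value is in $R_\delta$. Call it a \emph{hub} if its value has modulus greater than $2\eta$ and it has at least two marked neighbours. Let $A_\delta\subset S_\mu$ be the set of maps for which $\infty$ is a hub and $0$ is marked. The result follows at once from the next two lemmas.

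\begin{lemma}\label{lem:upper}
If $S_\mu\setminus\B$ has measure zero, then $\vol A_\delta=O(\delta^2)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
A map $\phi\in\B$ has a finite number $m(\phi)$ of marked regions. Two regions have at most two common neighbours, so the number $h$ of hubs is also finite. Let $e(\phi)$ be the number of pairs consisting of a hub and a marked neighbour. These pairs are the edges of a bipartite subgraph of the Farey graph. Such a graph is outerplanar and has no triangles, so by Euler's formula $e\le\frac32(m+h)$. Also $h\le e/2$. Hence $e\le6m$.

For each non-real $x\in R_\delta$ with $x^2\ne\mu$, choose measurably a value of $\kappa$ with $\re\kappa>0$ and a value of $\s$. Let $A'_\delta$ be the set of points of $S_\mu$ with such a first coordinate and with $0\le\re\w<\re\kappa$. Here $\re\kappa=O(\delta)$, so $\vol A'_\delta=O(\delta^2)$ by~\eqref{eqn:form}.

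The group $\Gamma=PSL(2,\ZZ)$ acts properly discontinuously on $\B\cap S_\mu$, and freely outside a null set. Let $\mathcal F$ be a measurable fundamental domain. For almost every $\phi\in\mathcal F$, exactly $e(\phi)$ elements of $\Gamma$ send $\phi$ into $A_\delta$, and exactly $m(\phi)$ send it into $A'_\delta$. If $\B$ has full measure, then
$$\vol A_\delta=\int_{\mathcal F}e\le6\int_{\mathcal F}m=6\vol A'_\delta .\qedhere$$
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\delta^{-2}\vol A_\delta\to\infty$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $j/n$ be a fraction in lowest terms with $\pi j/n\in\Theta$. For $|s|,|t|<2\eta$, the contraction principle shows that
$$n\kappa=\pi ij+(-1)^ja(\kappa,t)-a(\kappa,s)$$
has a unique solution $\kappa$ within $\eta_1$ of $\pi ij/n$, and that it depends holomorphically on $(s,t)$. Let $\Phi_{j/n}(s,t)$ be the point of $S_\mu$ with this $\kappa$ and with $\w=a(\kappa,s)$. At this point $y_0=s$ and $y_n=t$. Thus $\Phi_{j/n}$ is injective, and
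$$A_{j/n}=\Phi_{j/n}(R_\delta\times R_\delta)\subset A_\delta .$$
By~\eqref{eqn:form}, the pullback of $\vol$ has density $|\partial\kappa/\partial t|^2\,|(\partial a/\partial y)(\kappa,s)|^2$. Hence $\vol A_{j/n}\ge c_1\delta^2/n^2$, where $c_1>0$ is independent of $j,n$ and $\delta$.

We claim that any two fixed such sets $A_{j/n},A_{j'/n'}$ overlap in volume $o(\delta^2)$. If $n=n'$ they are disjoint, since $|n\kappa-\pi ij|\le\eta_1<1$ on $A_{j/n}$. Suppose that $n'<n$. At $\Phi_{j/n}(0,0)$ we have $\kappa=\pi ij/n$ and $\w=0$, so
$$y_{n'}=\sqrt{\mu-4\cos^2(\pi j/n)}\ \frac{\sin(\pi jn'/n)}{\sin(\pi j/n)} .$$
By~\eqref{eqn:Theta}, this is not real. The real analytic function $\im y_{n'}\circ\Phi_{j/n}$ therefore vanishes only on a null subset of the real square $(-\eta,\eta)^2$. On the overlap we have $|\im s|,|\im t|,|\im y_{n'}|<\delta$. Rescaling $\im s$ and $\im t$ by $\delta$, the claim follows by dominated convergence.

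Applying this to finitely many fractions at a time gives
$$\liminf_{\delta\to0}\ \delta^{-2}\vol A_\delta\ge c_1\sum_{\pi j/n\in\Theta}\frac1{n^2}.$$
The number of these fractions with $n\le N$ is asymptotic to a positive multiple of $N^2$, so the sum diverges.
\end{proof}

\section{The level sets with $\mu>4$}\label{sec:real}

It remains to prove the `if' part of Theorem~\ref{thm:B}. Fix a real number $\mu>4$; constants may now depend on $\mu$. The surface $S_\mu$ is smooth. Its set of real points $S_\mu(\RR)$ carries the invariant area form $|dx\wedge dy/(2z-xy)|$.

Let $E(\phi)$ be the set of irrational numbers at which the small regions of $\phi$ accumulate. These are the irrational end invariants of~\cite{bow,twz2}. Suppose that $\phi\notin\B$, and discard the null set of maps with a value in $[-2,2]\cup\{\pm\sqrt\mu\}$. Then $\phi$ has infinitely many small regions. They cannot accumulate at a rational point, by Corollary~\ref{cor:separate}, because the values of the neighbours of any region tend to infinity. So $E(\phi)\ne\emptyset$. Translating by $PSL(2,\ZZ)$, it is therefore enough to show that
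$$Z=\{\phi\in S_\mu:|\phi(\infty)|\le2,\ E(\phi)\cap(0,1)\ne\emptyset\}$$
has measure zero. We proceed as follows.
\begin{enumerate}
\item Show that a map with two elliptic primitive classes is real.
\item Deduce that, along the continued fraction of a point of $E(\phi)$, the orbit of $\phi$ approaches $S_\mu(\RR)$ at a definite rate.
\item Show that $E(\phi)$ has measure zero for almost every real $\phi$.
\item Combine (2) and (3) to estimate $\vol Z$.
\end{enumerate}

\subsection{Step 1: Two elliptics}
Let $V$ be a region and let $v^2\ne4,\mu$. On the conic $\{\phi(V)=v\}$, the value of any other region $W$ is a Laurent polynomial in $e^\w$ whose extreme terms have degrees exactly $\pm i(V,W)$. For neighbours of $V$ this is~\eqref{eqn:twist}. The general case follows by induction from the edge relation, since $i(V,\cdot)$ is additive under Farey addition as we move away from $V$.

\begin{lemma}\label{lem:real}
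If $V\ne W$, $\phi(V)\in(-2,2)$ and $\phi(W)\in[-2,2]$, then $\phi$ is real.
\end{lemma}

\begin{proof}
We may take $V=\infty$ and $\phi(V)=2\cos\theta$ with $0<\theta<\pi$. Since $\mu>4$, there is $\lambda>1$ with $\lambda+\lambda^{-1}=\sqrt{\mu-4\cos^2\theta}/\sin\theta$. Write $R_t\in SL(2,\RR)$ for rotation through $t$. By~\eqref{eqn:twist}, for real $t$ the point $\w=it$ of the conic is the character of the real representation
$$X\mapsto R_\theta,\qquad Y\mapsto R_{t-\pi/2}\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}.$$
The region $W$ is represented by a word whose exponent sum in $Y$ is $n=i(V,W)$. As $t$ runs from $0$ to $2\pi$, its matrix describes a loop of degree $n$ in $SL(2,\RR)$. The rotation number of this matrix on the circle of rays, lifted continuously to $\RR$, therefore changes by $2\pi n$. Whenever the rotation number $\tau$ is not in $\pi\ZZ$, the trace is $2\cos\tau$.

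So each $w\in(-2,2)$ is the value of $W$ at $2n$ or more points with $|e^\w|=1$. The equation $\phi(W)=w$ has at most $2n$ solutions on the conic, so all of them are real. The case $w=\pm2$ follows by continuity of the roots.
\end{proof}

\subsection{Step 2: Approach to the real points}
Let $a=(a_1,\dots,a_k)$ be a word of positive integers, with $k\geq 1$. Let $U_j=p_j/q_j$ be the convergents of $[0;a_1,\dots,a_k]$, starting with $U_{-1}=\infty$ and $U_0=0$. Put $U_j'=(p_j+p_{j-1})/(q_j+q_{j-1})$. The numbers whose continued fraction begins with $a$ fill the closed interval $I(a)$ between $U_k$ and $U_k'$, whose length lies between $1/(2q_k^2)$ and $1/q_k^2$.

Let $\gamma_a\in PGL(2,\ZZ)$ send $U_k,U_{k-1},U_k'$ to $\infty,0,1$. Then
$$\gamma_a\phi=(\phi(U_k),\phi(U_{k-1}),\phi(U'_k)),\qquad \gamma_aI(a)=[1,\infty],\qquad\gamma_a(\infty)=-\frac{q_{k-1}}{q_k}.$$
Choose $M\ge M_0\ge2$ so that, on $S_\mu$, the bounds $|x|,|y|\le2$ imply $|z|\le M_0$, and the bounds $|x|,|y|\le M_0$ imply $|z|\le M$. Let $\K$ be the compact set of points of $S_\mu$ whose coordinates all have modulus at most $M$, at least one of them having modulus at most $2$.

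\begin{lemma}\label{lem:bounded}
If $\infty$ is small and $I(a)$ contains a small region, then $\gamma_a\phi\in\K$.
\end{lemma}

\begin{proof}
Let $0\le j\le k$. By Corollary~\ref{cor:separate}, each of the pairs $\{U_j,U_{j-1}\}$ and $\{U_j,U_j'\}$ contains a small region. So either $U_j$ is small, or $U_{j-1}$ and $U_j'$ both are. In either case $|\phi(U_j)|\le M_0$. Now take $j=k-1$ and $j=k$.
\end{proof}

Let $G(2\cosh\kappa)=|\re\kappa|$ be the Green function of $[-2,2]$. It is continuous and subharmonic on $\CC$, zero on $[-2,2]$, and harmonic elsewhere. Also $G(x)=\log|x|+O(1)$ at infinity. The next lemma is a two-variable version of the Bernstein--Walsh inequality.

\begin{lemma}\label{lem:green}
Let $V=\infty$, let $W$ be a region in the interior of $I(a)$, and let $U$ be one of $U_k,U_{k-1},U_k'$. Then for every $\phi\in S_\mu$,
$$i(V,W)\,G\bigl(2\phi(U)/M\bigr)\le i(U,W)\,G(\phi(V))+i(U,V)\,G(\phi(W)).$$
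\end{lemma}

\begin{proof}
Let $g$ be the left hand side minus the right hand side. First restrict $g$ to a conic $\{\phi(W)=w\}\cong\CC^*$ with $w\in(-2,2)$. There $g$ is bounded, because the degrees found in Step 1 make the logarithmic terms cancel at both ends. It is subharmonic where $\phi(V)\notin[-2,2]$. On the non-empty set where $\phi(V)\in[-2,2]$, Lemmas~\ref{lem:real} and~\ref{lem:bounded} give $\phi(U)\in[-M,M]$, so $g=0$. Thus $\max(g,0)$ is a bounded subharmonic function on $\CC^*$. It is therefore constant, and equal to $0$.

By continuity, and since the map $\phi\mapsto\phi(W)$ is open, $g\le0$ whenever $\phi(W)\in[-2,2]$. Now restrict $g$ to a conic $\{\phi(V)=v\}$ with $v^2\ne4,\mu$. Again it is bounded. It is subharmonic where $\phi(W)\notin[-2,2]$, and we have just seen that it is non-positive elsewhere. So $g\le0$ on this conic too. These conics are dense in $S_\mu$.
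\end{proof}

\begin{corollary}\label{cor:rate}
If $\infty$ is small and $E(\phi)$ meets $I(a)$, then $\gamma_a\phi\in\K$, and the imaginary parts of its coordinates have modulus at most $2M/q_k$.
\end{corollary}

\begin{proof}
Let $W$ tend to $\xi\in E(\phi)\cap I(a)$ through small regions. Write $U=p/q$. Then $i(U,V)/i(V,W)\to0$, while $i(U,W)/i(V,W)\to|q\xi-p|\le1/q_k$. Since $G<1$ on the disk of radius $2$, Lemma~\ref{lem:green} gives $G(2\phi(U)/M)\le1/q_k$. Finally, $|\im x|\le2\sinh G(x)$ for every $x$.
\end{proof}

\subsection{Step 3: Real characters}
For $\phi\in\K$, consider the paths of $m$ edges leading away from the base vertex, each edge of which borders a small region. Let $E_m(\phi)$ be the union of the closed arcs lying beyond the last edges of these paths. These sets decrease with $m$. By Corollary~\ref{cor:separate}, $E_m(\phi)$ contains every small region which does not meet the ball of radius $m$ about the base vertex. Hence $E(\phi)$ is the set of irrational points of $\bigcap_mE_m(\phi)$. Since not being small is an open condition,
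\begin{equation}\label{eqn:usc}
E_m(\psi)\subset E_m(\phi)\qquad\mbox{for all $\psi\in\K$ sufficiently near $\phi$}.
\end{equation}

The next lemma is analogous to the theorem that Sturmian Schr\"odinger operators have spectrum of measure zero~\cite{bist}. The first half of its proof is a variant of the result in~\cite{twz2} on end invariants which fill an interval. See~\cite{gm} for further recent work on real characters.

\begin{lemma}\label{lem:null}
For almost every $\phi\in S_\mu(\RR)$, the set $E(\phi)$ has measure zero.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of six points obtained by permuting $(0,0,\pm\sqrt\mu)$. It is invariant under $PGL(2,\ZZ)$. We first show that if $\psi\in\K$ is real and $E_m(\psi)\supset[1,\infty]$ for all $m$, then $\psi\in\mathcal D$.

Let $X$ be a region in $(1,\infty)$, with value $x$. For large $|n|$, the edge between its neighbours $Y_n,Y_{n+1}$ cuts off an arc in $(1,\infty)$, so one of these two neighbours is small. If $x\notin[-2,2]$, this forces $A=B=0$ in~\eqref{eqn:AB}, and so $\psi\in\mathcal D$.

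Suppose instead that the supremum $s$ of $|\psi|$ over the regions in $(1,\infty)$ is at most $2$. For $X$ as above put $s'=\limsup_{n\to\infty}|y_n|\le s$. Take a limit $(y_-,y,y_+)$ of triples $(y_{n-1},y_n,y_{n+1})$ with $|y|=s'$. The polynomial $t^2-xyt+x^2+y^2-\mu$ has its roots $y_\pm$ in $[-s',s']$, so it is non-negative at $t=\pm s'$. This gives
$$\mu\le x^2+(2-|x|)s'^2\le x^2+(2-|x|)s^2 .$$
Letting $|x|\to s$, we obtain $\mu\le3s^2-s^3\le4$, a contradiction.

To prove the lemma it is enough, after translating by $PSL(2,\ZZ)$, to consider $E(\phi)\cap(0,1)$ for real $\phi$ with $|\phi(\infty)|\le2$. Let $\xi$ be a density point of this set, and let $a(k)$ be the word of its first $k$ partial quotients. The inverse of $\gamma_{a(k)}$ sends $1/t$ to $(p_k+tp_{k-1})/(q_k+tq_{k-1})$, which has distortion at most $4$ for $t\in[0,1]$. So the angular measure of $[1,\infty]\setminus E(\gamma_{a(k)}\phi)$ tends to zero. The points $\gamma_{a(k)}\phi$ lie in $\K$, and by~\eqref{eqn:usc} any limit $\psi$ of them has $E_m(\psi)\supset[1,\infty]$ for all $m$. Hence the distance from $\gamma_{a(k)}\phi$ to $\mathcal D$ tends to zero.

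Now fix $\xi$. Since the maps $\gamma_{a(k)}$ preserve area, Fatou's lemma shows that the real $\phi$ with this last property have total area at most that of any neighbourhood of $\mathcal D$. They therefore form a null set. The lemma follows from the Lebesgue density theorem and Fubini's theorem.
\end{proof}

\subsection{Step 4: The volume estimate}
For a word $a$ of length $k$, let $Z_a$ be the set of $\psi\in\K$ for which the region $r_a=-q_{k-1}/q_k$ is small, and whose coordinates have imaginary parts of modulus at most $2M/q_k$. By Corollary~\ref{cor:rate}, $Z$ is covered by the sets $\gamma_a^{-1}Z_a$ as $a$ runs over the words of length $k$.

The surface $S_\mu(\RR)$ is the fixed set of complex conjugation and has real codimension two in $S_\mu$. So $Z_a$ lies within $O(1/q_k)$ of it. Let $\Pi$ be the projection onto $S_\mu(\RR)$ from a tubular neighbourhood. For large $k$ the sets $\Pi(Z_a)$ lie in a fixed compact set, and
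$$\vol Z_a\le C q_k^{-2}\area\Pi(Z_a).$$

Since $q_{k-1}/q_k=[0;a_k,\dots,a_1]$, the point $r_a$ is an endpoint of the interval $J_a=-I(a_k,\dots,a_1)$. The length of $J_a$ is between $1/(2q_k^2)$ and $1/q_k^2$. For fixed $k$ these intervals lie in $[-1,0]$ and have disjoint interiors. Hence
\begin{equation}\label{eqn:final}
\vol Z\le2C\int_{S_\mu(\RR)}f_k,\qquad\mbox{where}\quad f_k(\phi)=\sum_{a\,:\,\phi\in\Pi(Z_a)}|J_a|\ \le\ 1 .
\end{equation}

Fix a real $\phi$. If $\phi\notin\K$, then $f_k(\phi)=0$ for large $k$. Suppose that $\phi\in\K$, and fix $m$. If $k$ is large and $\phi=\Pi(\psi)$ with $\psi\in Z_a$, then $\psi$ is close to $\phi$, and $r_a$ is a small region of $\psi$ far from the base vertex. By~\eqref{eqn:usc}, $r_a\in E_m(\psi)\subset E_m(\phi)$. The lengths of the $J_a$ tend to zero uniformly, so $\limsup_kf_k(\phi)$ is at most the length of $E_m(\phi)\cap[-1,0]$.

Letting $m\to\infty$ and using Lemma~\ref{lem:null}, we see that $f_k\to0$ almost everywhere. Dominated convergence in~\eqref{eqn:final} gives $\vol Z=0$. This completes the proof of Theorem~\ref{thm:B}. \qed

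\begin{remark}
Rebelo and Roeder~\cite{rr1} showed that for $\mu$ near $0$ there is an open subset of $S_\mu$ on which a sequence of non-trivial mapping classes converges to the identity. They ask in~\cite[Question 6]{rr2} whether this phenomenon occurs for general parameters. It does not occur for any real $\mu>4$, since by Theorem~\ref{thm:B} every open subset of $S_\mu$ then meets $\B$.
\end{remark}

\begin{remark}
For $\mu\notin[4,\infty)$ we have shown only that $S_\mu\setminus\B$ has positive measure. Our arguments do not decide whether it always has interior, or whether the action on it is ergodic.
\end{remark}

\end{document}
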